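\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{Prescribing non-characterizing slopes for hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Motegi found a hyperbolic knot for which every integer is a
non-characterizing slope. We show that any finite set of rational numbers can be
added: there is a hyperbolic knot that shares its surgery along each of these
slopes, and along each integer, with as many other hyperbolic knots as we wish.
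These knots have volume bounded independently of the slope. We also prove a
converse. A hyperbolic knot shares only finitely many non-integral surgeries with
other knots of bounded volume. The converse includes the half-integers, the case
left open by Heegaard Floer methods.
\end{abstract}

\maketitle

\section{Introduction}

Write $K(r)$ for the result of $r$--surgery on a knot $K\subset S^3$, and $\cong$
for orientation-preserving homeomorphism. A \emph{partner} of $K$ at $r\in\Q$ is a
knot $K'$, not isotopic to $K$, with $K'(r)\cong K(r)$. The slope $r$ is
\emph{characterizing} for $K$ when there is no such partner. The unknot
\cite{KMOS}, the trefoils and the figure-eight knot \cite{OS} have no partners at
any slope.

Ni and Zhang \cite{NZ} asked whether a hyperbolic knot has only finitely many
non-characterizing slopes. Baker and Motegi \cite{BM} showed that the knot $8_6$
has a partner at every integer; see \cite{AT} for further examples. Non-integral
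slopes have been harder to realize. Brakes \cite{Br} treated the slopes $\pm1/q$,
and Kawauchi \cite{Ka2} the slopes $p/q$ with $p\equiv1\pmod q$. Recently Hayden,
Piccirillo and Wakelin \cite{HPW} proved that each single rational number is
non-characterizing for some knot.

There are also restrictions. Building on work of Lackenby \cite{La} and Sorya
\cite{So}, McCoy \cite{Mc1,Mc2} showed that any knot has only finitely many
non-characterizing slopes $p/q$ with $q\ge3$. He obtained the same conclusion for
$q=2$ under a hypothesis on the knot Floer homology. The second part of the
following question is \cite[Question~4.4]{BM}.

\begin{question}\label{q:main}
Which sets of slopes can be simultaneously non-characterizing for one hyperbolic
knot? Must such a set contain only finitely many non-integers?
\end{question}

Our main result is that every set with only finitely many non-integers occurs.

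\begin{theorem}\label{t:main}
Let $F\subset\Q$ be finite and let $m\ge1$. There is a hyperbolic knot $K$ that has
at least $m$ distinct hyperbolic partners at every slope $r\in\Z\cup F$. The
volumes of these partners are bounded independently of $r$.
\end{theorem}

The proof rests on a general principle, Theorem~\ref{t:rigid}. It replaces a link
by one that has the same proper sublinks and whose surgeries can be told apart
geometrically. We apply it in Section~\ref{s:examples} to explicit trees of
unknots. The same construction extends the prime satellite examples of \cite{BM}.

\begin{theorem}\label{t:satellite}
Let $F\subset\Q$ be finite, let $m\ge1$, and let $k$ be a non-trivial knot. There is
a prime satellite knot with companion $k$ that has at least $m$ distinct partners at
every slope in $\Z\cup F$.
\end{theorem}

The composite examples of \cite{BM} have no such extension, because every
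non-integral slope is characterizing for a composite knot \cite{So}.

In Section~\ref{s:converse} we prove a converse to Theorem~\ref{t:main}, with no
hypothesis on Floer homology. Let $\vol(K')$ be the sum of the volumes of the
hyperbolic JSJ pieces of the exterior $E(K')$.

\begin{theorem}\label{t:converse}
Let $K$ be a hyperbolic knot and let $V>0$. There are only finitely many pairs
$(K',r)$ such that $r\in\Q-\Z$, the manifold $K(r)$ is hyperbolic, and $K'$ is a
partner of $K$ at $r$ with $\vol(K')\le V$.
\end{theorem}

Knots obtained by Dehn filling one fixed manifold have bounded volume. Hence the
twisting constructions that give infinitely many integral slopes \cite{BM}, or
infinitely many knots with one integral surgery \cite{Os,AJLO}, have no analogue for
non-integral hyperbolic surgeries on a hyperbolic knot. Since $K(r)$ is hyperbolic
for all but finitely many $r$, Theorems~\ref{t:main} and~\ref{t:converse} give the
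following.

\begin{corollary}\label{c:iff}
For a set $R\subset\Q$, the following are equivalent.
\begin{enumerate}
\item $R-\Z$ is finite.
\item Some hyperbolic knot has a partner $K_r$ at each $r\in R$, with
$\sup_r\vol(K_r)<\infty$.
\end{enumerate}
\end{corollary}

By McCoy's theorem, the volume condition can be dropped when $R$ contains only
finitely many half-integers. We have not been able to drop it in general, so this
case of Question~\ref{q:main} remains open; see Section~\ref{s:further}.

\section{Non-characterizing slopes and Brunnian braids}

\subsection{General construction}

Let $L=L_1\cup\dots\cup L_w$ be a link in $S^3$ and let
$s\in(\Q\cup\{\infty,*\})^w$. We write $L(s)$ for the manifold obtained from the
exterior of $L$ by filling the $i$th boundary torus along $s_i$, leaving it unfilled
if $s_i=*$. Filling along $\infty$ amounts to deleting $L_i$.

\begin{theorem}\label{t:rigid}
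Let $L$ be the closure of a pure braid on $w\ge4$ strands. There is a link
$\hL=\hL_1\cup\dots\cup\hL_w$ with the following properties.
\begin{enumerate}
\item For each $i$, the ordered oriented links $\hL-\hL_i$ and $L-L_i$ are isotopic.
\item For every $s\in(\Q\cup\{*\})^w$ the manifold $\hL(s)$ is hyperbolic, with
volume bounded independently of $s$.
\item If $s,s'\in(\Q\cup\{*\})^w$ and $\hL(s)$ is homeomorphic to $\hL(s')$, then
$s$ and $s'$ have their entries $*$ in the same positions.
\end{enumerate}
\end{theorem}

The idea of making a link hyperbolic while controlling its proper sublinks goes back
to Kanenobu \cite{Kan} and to Kawauchi's almost identical imitations \cite{Ka1}.
Kawauchi used imitations to produce knots with a common surgery \cite{Ka2}. Because
we treat infinitely many slopes at once, we need (2) and (3) for all $s$.

\begin{corollary}\label{c:knots}
Let $s\in(\Q\cup\{*\})^w$ have a single entry $*$, in position $i$. Suppose that
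$L(s)$ is the exterior of a knot $k_s\subset S^3$ whose meridian is the slope
$\infty$ on $L_i$. Then $\hL(s)$ is the exterior of a hyperbolic knot
$K_s\subset S^3$. If the slope $x$ on $L_i$ gives $r$--surgery on $k_s$, then the
slope $x$ on $\hL_i$ gives $r$--surgery on $K_s$. Two such tuples with $*$ in
different positions give distinct knots $K_s$.
\end{corollary}

\begin{proof}
By (1), filling $\hL(s)$ along $\infty$ gives $S^3$. Let $K_s$ be the core of this
filling. The meridians of $k_s$ and $K_s$ are both the slope $\infty$. Their
longitudes are the null-homologous slopes in $L(s)$ and $\hL(s)$. These depend only
on $s$ and the linking numbers, which agree for $L$ and $\hL$ by (1). The
orientations also agree, so the surgery coefficients do. The remaining assertions
follow from (2) and (3).
\end{proof}

\subsection{A periodic link}

Let $L$ be the closure of the pure braid $b$. Let $S$ be the disk with $w$ holes,
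regarded as a page of the braid exterior. The pure braid group $P_w$ is generated by
the twists about standard curves $\delta_{ij}\subset S$, for $1\le i<j\le w$, where
$\delta_{ij}$ encloses the holes $i$ and $j$. Write
\[
b=\tau_1^{e_1}\cdots\tau_l^{e_l},
\]
where $\tau_u$ is the twist about a standard curve $\delta_u$. Allowing zero
exponents, we may assume that every $\delta_{ij}$ occurs among the $\delta_u$. For
$u>l$ put $\delta_u=\delta_{u-l}$, $\tau_u=\tau_{u-l}$ and $e_u=0$.

\begin{lemma}\label{l:beta}
There is a pseudo-Anosov braid $\beta\in P_w$ that becomes trivial when any one
strand is deleted, and such that $\delta$ and $\beta(\delta')$ fill $S$ for all
standard curves $\delta,\delta'$.
\end{lemma}

\begin{proof}
The pure braids that become trivial when any one strand is deleted, the Brunnian
braids, form a normal subgroup of $P_w$. This subgroup contains the iterated
commutator of the twists about $\delta_{1w},\dots,\delta_{w-1,w}$. These twists
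generate a free group that meets the center of $P_w$ trivially. So the Brunnian
braids have infinite image in $P_w$ modulo its center, which is the pure mapping
class group of the sphere with $w+1$ punctures.

An infinite subgroup with no pseudo-Anosov element has a non-empty canonical
reduction system, which its normalizer preserves \cite[Chapter~7]{Iv}. Since $P_w$
preserves no multicurve, some Brunnian braid is pseudo-Anosov. Such a braid acts
loxodromically on the curve graph \cite{MM}, so a high power of it satisfies the
filling condition.
\end{proof}

For $n\ge1$, consider the link made up of the closure of $\beta^{2ln}$, its braid
axis, and circles $C_1,\dots,C_{2ln}$. The circle $C_t$ lies in the page just before
the $t$th factor $\beta$, and $C_{2u-1}$ and $C_{2u}$ are both copies of $\delta_u$.
Let $N_n$ be the exterior of this link. It is the $n$--fold cyclic cover of $N_1$
determined by linking number with the axis.

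\begin{lemma}\label{l:hyperbolic}
$N_1$ is hyperbolic, and hence so is every $N_n$.
\end{lemma}

\begin{proof}
Let $\Sigma_t$ be the part of the page through $C_t$ that lies in $N_1$. These
surfaces cut $N_1$ into blocks homeomorphic to $S\times[0,1]$. In each block,
$\Sigma_t$ and $\Sigma_{t+1}$ are the complements of annular neighborhoods of two
curves, one in $S\times\{0\}$ and one in $S\times\{1\}$. By Lemma~\ref{l:beta} these
two curves fill $S$. The $\Sigma_t$ are incompressible, so $N_1$ is irreducible.

Isotope an incompressible torus $T$ to meet $\bigcup\Sigma_t$ minimally. The blocks
are handlebodies, so $T$ is cut into incompressible annuli. Each of these is
vertical or is parallel into $S\times\{0,1\}$ \cite{Wa}. The core of a vertical
annulus misses both filling curves, so the annulus is parallel to a component of
$\partial S\times[0,1]$. An annulus of the second kind is parallel across one of the
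two drilled curves, by minimality. Hence $T$ can be isotoped into a collar of
$\partial N_1$, and $N_1$ is atoroidal.

Finally, $N_1$ is not Seifert fibered, because the mapping torus of $\beta^{2l}$ is
a hyperbolic Dehn filling of it. Thurston's hyperbolization theorem now applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rigid}}

The \emph{normalized length} of a slope on a cusp is its length divided by the
square root of the area of the cusp torus. If a tuple of slopes has normalized
lengths $\ell_j$, its total normalized length $\ell$ is defined by
$\ell^{-2}=\sum\ell_j^{-2}$. We use the following theorem.

\begin{theorem}[Futer--Purcell--Schleimer {\cite[\S1.5]{FPS}}]\label{t:FPS}
Let $N$ be a cusped hyperbolic $3$--manifold. Let $s,s'$ be distinct tuples of
slopes on its cusps, each of total normalized length at least
$\max\{10.1,\sqrt{2\pi/\sys(N)+58}\}$. Then any homeomorphism $N(s)\to N(s')$
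restricts, after an isotopy, to a self-homeomorphism of $N$ sending $s$ to $s'$.
\end{theorem}

Let $\Lambda$ be this constant for $N_1$. Since $\sys(N_n)\ge\sys(N_1)$, it serves
for every $N_n$. Choose disjoint horocusps in $N_1$ and lift them to $N_n$.

\smallskip
\emph{Choice of $n$.} Each cusp $C_t$ of $N_n$ is isometric to a cusp of $N_1$. The
other $w+1$ cusps, which we call \emph{vertical}, come from the axis and the
strands. Let $\phi_0,\dots,\phi_w$ be the slopes of the page on them. Thus $\phi_0$
is the longitude of the axis and $\phi_i$ is the meridian of the $i$th strand.

In passing from $N_1$ to $N_n$, the length of $\phi_i$ is unchanged and the area of
its cusp is multiplied by $n$. Any other slope on that cusp has length at least the
area divided by the length of $\phi_i$. So there are constants $h_i>0$, independent
of $n$, such that $\phi_i$ has normalized length $(nh_i)^{-1/2}$ and every other
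slope on its cusp has normalized length at least $(nh_i)^{1/2}$. Fix $n$ so large
that:
\begin{itemize}
\item[(a)] $\sum_i(nh_i)^{-1}<1/(2\Lambda^2)$, and every vertical slope other than
the $\phi_i$ has length greater than $6$;
\item[(b)] $\phi_0,\dots,\phi_w$ have smaller normalized length than every other
slope on every cusp of $N_n$.
\end{itemize}

\smallskip
\emph{The link $\hL$.} Choose integers $0\ll f_1\ll\dots\ll f_{ln}$. Fill the cusps
$C_{2u-1}$ and $C_{2u}$ along the slopes that insert $f_u+e_u$ and $-f_u$ full
twists, respectively, and fill the axis along its meridian. We take the $f_u$ to
grow fast enough that:
\begin{itemize}
\item[(c)] the slopes on the $C_t$ have length greater than $6$, and their total
normalized length exceeds $\sqrt2\,\Lambda$;
\item[(d)] slopes belonging to different values of $u$ have different normalized
lengths.
\end{itemize}
The result is the exterior of the closure $\hL$ of the pure braid
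\[
\prod_{u=1}^{ln}\tau_u^{\,f_u+e_u}\,\beta\,\tau_u^{-f_u}\,\beta .
\]
Deleting a strand is a homomorphism that kills $\beta$, so it takes this braid and
$b$ to the same braid. This proves (1).

For $s\in(\Q\cup\{*\})^w$, the manifold $\hL(s)$ is a filling of $N_n$ that uses
none of the slopes $\phi_i$. By (a), (c), the $6$--theorem \cite{Ag,La6} and
geometrization, it is hyperbolic. Its volume is less than that of $N_n$. This
proves (2).

\smallskip
\emph{Proof of (3).} It suffices to show that if $s,s'\in\Q^w$ give homeomorphic
manifolds, then $s_i$ and $s_i'$ have the same denominator for every $i$. Indeed,
suppose $h\colon\hL(s)\to\hL(s')$ is a homeomorphism with $s_i=*$ and $s'_i\in\Q$.
Fill the boundary of $\hL(s)$ along non-meridional slopes whose images under $h$ are
non-meridional, choosing on $\hL_i$ a denominator different from that of $s'_i$.
This gives two tuples in $\Q^w$ that violate the assertion.

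So let $s\ne s'$ in $\Q^w$ give homeomorphic manifolds. By (a), (c) and
Theorem~\ref{t:FPS}, a self-homeomorphism $g$ of $N_n$ carries one full tuple of
filling slopes to the other. By Mostow--Prasad rigidity, $g$ preserves normalized
lengths. By (b), it sends each $\phi_i$ to some $\phi_{\pi(i)}$, where $\pi$ is a
permutation of $\{0,\dots,w\}$. By (d), it preserves each pair of cusps
$\{C_{2u-1},C_{2u}\}$.

Orient the $\phi_i$ as the boundary of a page, and let $H\subset H_1(N_n)$ be the
subgroup they generate. Then $\sum\phi_i=0$, and any $w$ of these $w+1$ classes are
independent. If $\delta_u=\delta_{ij}$, then the peripheral subgroups of $C_{2u-1}$
and $C_{2u}$ each meet $H$ in the cyclic group generated by $\phi_i+\phi_j$, which
is the class of the longitude. Therefore
\[
\pm\phi_{\pi(i)}\pm\phi_{\pi(j)}=\phi_i+\phi_j .
\]
Since $w\ge4$, this forces $\{\pi(i),\pi(j)\}=\{i,j\}$. This holds for all
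$1\le i<j\le w$, so $\pi$ is the identity. Thus $g$ preserves the meridian of each
strand and sends $s_i$ to $s'_i$. The denominator of a slope is its distance from
the meridian, so the denominators agree. \qed

\section{Examples}\label{s:examples}

A tree determines a link. Start with an unknot for the root, and add each further
vertex as a small meridian of its parent. This link is the closure of a pure braid,
because adding a meridian to the $i$th component amounts to adding a last strand and
multiplying by the twist about $\delta_{i,w+1}$. We label the vertices by surgery
coefficients.

We use two moves. A vertex labelled $\infty$ may be deleted. A leaf labelled $x$
whose neighbor has an integer label $a$ may be removed, changing $a$ to $a-1/x$;
this is the slam dunk. Put
\[
[a_1,\dots,a_l,x]=a_1-1/[a_2,\dots,a_l,x],\qquad [x]=x .
\]

We describe two kinds of branch. Each is a path whose first vertex will be joined to
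the root. We call its last vertex the \emph{tip}. A branch \emph{cancels} if the two
moves remove it without affecting the rest of the link.

\begin{example}[A branch for all the integers]\label{e:Z}
Let $B_\Z$ be the path with labels $0,0$. A slam dunk of the tip changes the first
label to $\infty$, so $B_\Z$ cancels.

Now attach $B_\Z$ to a root labelled $r\in\Z$ and leave the tip unfilled. A slam
dunk of the root changes the middle label to $-1/r$. A Rolfsen twist removes that
component, leaves the tip unknotted, and adds $r$ to all slopes on the tip. Thus we
obtain the exterior of the unknot, with meridian the slope $\infty$, and the
original label $0$ of the tip gives $r$--surgery. This is the mechanism of
\cite{BM} in its simplest form.
\end{example}

\begin{example}[A branch for a non-integer $r$]\label{e:r}
By the Euclidean algorithm there are integers $a_2,\dots,a_l$ with
$[a_2,\dots,a_l,r]=0$. Let $y\in\Q\cup\{\infty\}$ be the unique solution of
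$[a_l,\dots,a_2,y]=\infty$. Choose an integer $a_1\ne y$ and put
$z=1/(a_1-y)\in\Q$. Then
\[
[a_1,\dots,a_l,r]=\infty,\qquad [a_l,\dots,a_1,z]=\infty .
\]
Let $B_r$ be the path with labels
\[
a_l,\ \dots,\ a_1,\ z,\ a_1,\ \dots,\ a_l,\ r .
\]
For instance, $B_{1/2}$ may be taken to be $2,1,1,1,2,\frac12$. By the first
equation, slam dunks from the tip remove everything beyond $z$. By the second, slam
dunks from $z$ remove the rest. So $B_r$ cancels.

If $B_r$ is attached to a root labelled $r$, the whole path is a palindrome. So when
the tip is left unfilled, the same moves, starting from the root, remove everything
but the tip. We obtain the exterior of the unknot, with meridian the slope $\infty$,
and the original label $r$ of the tip gives $r$--surgery. This path plays the role
of the initial RBG link of \cite{HPW}, where one surgery cancels either of two
others.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
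We may assume $m\ge2$. To a single root attach $m$ copies of $B_\Z$, and $m$ copies
of $B_r$ for each $r\in F-\Z$. Let $L$ be the resulting link, with the root listed
first, and let $t$ be the tuple of labels of the other vertices. The entries of $t$
are rational, and $L$ has at least five components. Let $\hL$ be the link given by
Theorem~\ref{t:rigid}.

All branches cancel, so $L(*,t)$ is the exterior of the unknot, with its slopes
unchanged. By Corollary~\ref{c:knots}, $\hL(*,t)$ is the exterior of a hyperbolic
knot $K$, and $K(r)\cong\hL(r,t)$ for all $r$.

Let $r\in\Z\cup F$. Choose one of the $m$ copies of $B_\Z$ if $r\in\Z$, and one of
the $m$ copies of $B_r$ otherwise. Let $s$ be obtained from $(r,t)$ by changing the
label of the tip of this branch to $*$. The other branches cancel. By
Example~\ref{e:Z} or~\ref{e:r}, $L(s)$ is the exterior of the unknot, and restoring
the label of the tip gives $r$--surgery. Corollary~\ref{c:knots} gives a hyperbolic
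knot $K_s$ with
\[
K_s(r)\cong\hL(r,t)\cong K(r).
\]
The knot $K$ and the $m$ knots $K_s$ come from tuples with $*$ in different
positions, so they are pairwise distinct. The volume bound is
Theorem~\ref{t:rigid}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:satellite}]
Add a split unknot $U$ to the link $L$ above, and then apply
Theorem~\ref{t:rigid}. In each manifold of the preceding proof, glue $E(k)$ to the
torus of $\widehat U$, exchanging meridian and longitude.

When the root or a tip is deleted, $\widehat U$ becomes a split unknot, and this
gluing has the same effect as deleting $\widehat U$. So we again obtain knots in
$S^3$. Homologically the gluing is always the same as deleting $\widehat U$, so the
surgery coefficients are as before.

The outermost JSJ piece of each knot exterior is a two-cusped hyperbolic manifold
$\hL(s)$, with $E(k)$ attached to it. Hence each knot is a prime satellite with
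companion $k$. By Theorem~\ref{t:rigid}(3), these outermost pieces distinguish the
knots.
\end{proof}

\section{Non-integral slopes and partners of bounded volume}\label{s:converse}

We now prove Theorem~\ref{t:converse}. As in \cite{La,Mc1}, we pass to a geometric
limit of the partners. In those papers the surgery slope on the partners is long.
The new case is the one in which it stays short. There we will find annuli in two
fillings of the limit, and show that the two fillings must have distance at most
one.

\subsection{Results on Dehn filling}

Call a sequence $a_i$ of tuples of slopes \emph{long} if, on each torus, its slopes
are pairwise distinct and converge in the circle of real slopes. We pass to
subsequences freely. We use two standard facts; see \cite[Chapter~E]{BP}.

\begin{itemize}
\item[(A)] Let $a_i$ be a long sequence on some cusps of a hyperbolic manifold $W$.
For large $i$ the manifold $W(a_i)$ is hyperbolic, and the cores are geodesics whose
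lengths tend to $0$. All other primitive closed geodesics have length bounded below
independently of $i$.
\item[(B)] A sequence of hyperbolic $3$--manifolds of bounded volume has a
subsequence obtained from one hyperbolic manifold by a long sequence of fillings on
some (possibly none) of its cusps.
\end{itemize}

Next let $X$ be a hyperbolic manifold with toral boundary. Let $\sigma,\sigma'$ be
slopes on one boundary torus $T_0$, at distance $\Delta\ge2$. Put $M=X(\sigma)$ and
$M'=X(\sigma')$.

\begin{itemize}
\item[(C)] If $M$ is a solid torus, then $M'$ is irreducible \cite{Sch}. If moreover
$M'$ contains an essential torus, then it is a union of two Seifert fibered spaces
\cite[Corollary~A.2]{GL3}.
\item[(D)] $M$ and $M'$ are not both reducible \cite{GL2}. If
$H_2(X,\partial X-T_0)\ne0$ and one of them is reducible, then the other contains no
essential annulus \cite{Wu}. The homological condition holds whenever $X$ has at
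least three boundary tori.
\item[(E)] Let $M$ and $M'$ be irreducible and $\partial$--irreducible, and let $x$
denote the Thurston norm. Suppose that some class $\hat z\in H_2(M,\partial M)$,
with restriction $z\in H_2(X,\partial X)$, satisfies
$x(z)>x(\hat z)+|\hat z\cdot c|$, where $c$ is the core of the filling. Then
$\Delta\le1+x(\hat y)$ for every class $\hat y\in H_2(M',\partial M')$ that has no
taut representative disjoint from the core of $M'$. This is due to Baker and Taylor
\cite[Corollary~4.3]{BT}.
\end{itemize}

\subsection{Limiting annuli}

Given a long sequence on all of $\partial M$, call a properly embedded annulus in
$M$ \emph{limiting} if it joins two different boundary tori and its boundary curves
have the limit slopes.

\begin{lemma}\label{l:JSJ}
Let $M$ be a compact, orientable, irreducible $3$--manifold whose boundary is a
non-empty union of tori. Let $a_i$ be a long sequence on $\partial M$, and suppose
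that $M$ contains no limiting annulus.
\begin{enumerate}
\item If $M(a_i)=S^3$ for all $i$, then $M$ is a solid torus or $T^2\times I$.
\item Suppose that $M(a_i)\cong K(r_i)$ is hyperbolic for all $i$, where $K$ is a
hyperbolic knot and the slopes $r_i=p_i/q$ have a fixed denominator. Then
$\partial M$ is connected. After passing to a subsequence, either $M=E(K)$ and
$a_i=r_i$, or $M$ is the union of $E(K)$ and a cable space along an essential torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $M$ is neither a solid torus nor $T^2\times I$; in case (2) this is
automatic. The manifolds $M(a_i)$ contain no Klein bottle and no non-separating
torus. So the JSJ graph of $M$ is a tree, and each Seifert piece has planar base.
For each Seifert piece, the number of boundary tori plus the number of exceptional
fibers is at least three. Adjacent Seifert pieces have different fiber slopes.

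On a Seifert piece $W$, use a section to identify the slopes on each boundary torus
with $\Q\cup\{\infty\}$, the fiber being $\infty$. Filling along a slope
$\xi\ne\infty$ creates a fiber whose order is the denominator of $\xi$. Suppose that
some tori of $W$ are filled by a long sequence, and that on at most one of them the
slopes converge to the fiber. Then:
\begin{itemize}
\item[($*$)] On a torus where the slopes do not converge to the fiber, the order of
the core tends to infinity. Hence if some core is a regular fiber for all $i$, the
sum $\epsilon_i$ of the filling slopes satisfies $|\epsilon_i|\to\infty$.
\end{itemize}

Let $T$ be a JSJ torus and let $N$ be one of its two sides. Let $W\subset N$ be the
piece adjacent to $T$, and let $N_i$ be the image of $N$ in $M(a_i)$, with the
filling solid tori included. We claim that, on a subsequence, one of the following
holds.
\begin{itemize}
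\item[(i)] Every $N_i$ is irreducible with incompressible boundary.
\item[(ii)] $W$ is Seifert fibered, every $N_i$ is a solid torus, and the meridians
of the $N_i$ form a long sequence converging to the fiber of $W$.
\end{itemize}
In case (ii) we call $N$ \emph{solid}.

We prove the claim by induction on the number of pieces in $N$. Let $W_i$ be the
filling of $W$ along its tori in $\partial M$ and along those tori, other than $T$,
whose far side is solid. This is a long sequence of fillings. If $W_i$ is
irreducible with incompressible boundary, then so is $N_i$, and (i) holds. By (A),
this is the case when $W$ is hyperbolic.

Suppose that $W$ is Seifert fibered. The slopes coming from a solid side converge to
the fiber of the neighboring piece, and so not to the fiber of $W$. The slopes on at
most one torus of $\partial M$ converge to the fiber of $W$, since otherwise a
vertical annulus would be limiting. So ($*$) applies, and $W_i$ is Seifert fibered
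for large $i$. We may assume that $W_i$ is a solid torus, since otherwise (i) holds.
Then $N_i=W_i$ has one boundary torus and at most one exceptional fiber, so some
core is a regular fiber. The meridian of $N_i$ has slope $\kappa-\epsilon_i$ for a
constant $\kappa$. By ($*$) these slopes tend to $\infty$, which gives (ii) and
proves the claim.

Since $M(a_i)$ has no incompressible torus, every JSJ torus has a solid side. Orient
each edge of the JSJ tree away from a solid side, and let $W$ be a sink. Then
$M(a_i)$ is obtained from $W$ by a long sequence of fillings. If $W$ is Seifert
fibered, ($*$) applies as before.

In case (1), $W$ is Seifert fibered by (A). A Seifert fibration of $S^3$ has at most
two exceptional fibers, so some core is a regular fiber. By ($*$) the Euler number
is unbounded. Hence so is the order of $H_1(M(a_i))$, which is a contradiction.

In case (2), $W$ is hyperbolic. By (A), $K(r_i)$ has as many geodesics of length
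tending to $0$ as $W$ has boundary tori. So we may assume that the $r_i$ are
distinct. Applying (A) to $E(K)$ shows that $\partial W$ is connected and that the
two cores correspond. Thus $W\cong E(K)$, with the filling slope going to $r_i$. The
mapping class group of $E(K)$ is finite, so on a subsequence this identification
does not depend on $i$. If $\partial W=\partial M$, we are done.

Otherwise the other side of $\partial W$ is solid. Let $W'$ be its piece adjacent to
$W$. The slopes $p_i/q$ converge to the meridian of $K$, so this meridian is the
fiber of $W'$. It has distance $q$ from $r_i$, so all fibers of the solid torus
$W'_i$ have order at most $q$. By ($*$), the slopes on every filled torus of $W'$
converge to the fiber. Therefore there is only one filled torus, and it lies in
$\partial M$. Hence $W'$ is a cable space and $M=W\cup W'$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:converse}}

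Suppose that there are infinitely many such pairs.

\smallskip
\emph{Step 1: reduction to hyperbolic knots.} If $K'$ is not hyperbolic but
$K'(p/q)$ is, with $q\ge2$, then $K'$ is an iterated cable of a hyperbolic knot $k$,
and $K'(p/q)\cong k(p/q')$ with $q'>q$ \cite[Theorem~5.1]{La}. Here
$\vol(k)=\vol(K')$, and $q'/q$ is the square of the winding number. At each stage of
the cabling, the surgery slope has distance one from the cabling slope. So only
finitely many $K'$ give the same $k$, $p/q$ and $p/q'$.

We therefore obtain infinitely many distinct triples $(k_i,r'_i,r_i)$, where $k_i$
is hyperbolic with $\vol(k_i)\le V$, and
\[
r_i=p_i/q_i,\quad r'_i=p_i/q'_i,\quad 2\le q_i\le q'_i,\quad
k_i(r'_i)\cong K(r_i),\quad (k_i,r'_i)\ne(K,r_i).
\]
We may assume that the $r_i$ are all equal or all distinct.

\smallskip
\emph{Step 2: the limit.} By (B), we have $E(k_i)\cong X(a_i)$, where $X$ is
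hyperbolic with boundary tori $T_0,\dots,T_d$ and $a_i$ is a long sequence on
$T_1,\dots,T_d$. Let $\sigma_i$ and $\sigma'_i$ be the slopes on $T_0$ given by the
meridian of $k_i$ and by $r'_i$. We may assume that each of these sequences is
constant or long. Since $S^3$ is not hyperbolic, (A) shows that $\sigma_i=\sigma$ is
constant.

Suppose that $\sigma'_i$ is long. Then $K(r_i)$ has $d+1$ geodesics of length
tending to $0$. By (A), the $r_i$ are distinct, $d=0$, and the cores correspond. So
there is an orientation-preserving homeomorphism $E(k_i)\to E(K)$ sending $r'_i$ to
$r_i$. It preserves meridians \cite{GL1}, so $(k_i,r'_i)=(K,r_i)$, a contradiction.

Hence $\sigma'_i=\sigma'$ is constant, and $\Delta=\Delta(\sigma,\sigma')=q'_i\ge2$.
As $q_i\le\Delta$, we may assume that $q_i=q$ is constant. If $d=0$, the triples are
all equal. So $d\ge1$. Put $M=X(\sigma)$ and $M'=X(\sigma')$, so that
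\[
M(a_i)=S^3,\qquad M'(a_i)\cong K(r_i).
\]

\smallskip
\emph{Step 3: the case $d=1$.} There are no limiting annuli, and the knot exterior
$M$ is irreducible. By Lemma~\ref{l:JSJ}(1), $M$ is a solid torus. By (C), $M'$ is
irreducible and is not the union of $E(K)$ and a cable space along an essential
torus. So Lemma~\ref{l:JSJ}(2) gives $M'=E(K)$ and $a_i=p_i/q$.

Let $u/v$ be the slope that bounds a disk in $M$, written in the coordinates of $K$.
Since $M(a_i)=S^3$, we have $|p_iv-qu|=1$ for infinitely many values of $p_i$. This
forces $v=0$ and $q=1$, a contradiction.

\smallskip
\emph{Step 4: the case $d\ge2$.} By Lemma~\ref{l:JSJ}, each of $M$ and $M'$ is
reducible or contains an essential annulus. By (D), both are irreducible. They have
at least two boundary tori, so they are also $\partial$--irreducible.

By Lemma~\ref{l:JSJ}(2), $M'$ contains a limiting annulus $A'$. By
Lemma~\ref{l:JSJ}(1), either $M$ contains a limiting annulus $A$, or
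$M=T^2\times I$. In the latter case $d=2$, and $A'$ shows that both limit slopes are
rational. The two slopes of $a_i$ have distance one in $T^2$, so they have the same
limit. Thus $M$ contains a limiting annulus $A$ in this case as well.

Orient $A$ and $A'$, and let $\alpha$ and $\alpha'$ be their algebraic intersection
numbers with the cores of $M$ and $M'$. Put $P=A\cap X$ and $P'=A'\cap X$. The
algebraic intersection number of $\partial P$ with $\partial P'$ in $\partial X$ is
zero, since both bound in $X$. On $T_1,\dots,T_d$ these curves are parallel, because
they have the limit slopes. The torus $T_0$ contributes $\pm\alpha\alpha'\Delta$.
Hence $\alpha\alpha'=0$. The rest of the argument is symmetric in $M$ and $M'$, so
assume that $\alpha=0$.

The Thurston norm of $X$ is non-degenerate, and $[P]\ne0$ because $P$ has non-zero
boundary on some $T_j$ with $j\ge1$. Therefore
\[
x([P])>0=x([A])+|\alpha| .
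\]
For the same reason, no representative of $[A']$ of norm zero can lie in $X$. So
$[A']$ has no taut representative disjoint from the core. Now (E) gives
$\Delta\le1+x([A'])=1$. This contradiction completes the proof. \qed

\section{Further discussion}\label{s:further}

One would like to remove the volume bound from Corollary~\ref{c:iff}. The only
remaining possibility is a hyperbolic knot $K$ with infinitely many
non-characterizing half-integers. By Theorem~\ref{t:converse}, the volumes of the
partners at these slopes would tend to infinity, although all the surgered manifolds
have volume less than $\vol(K)$.

This constrains the cusps of the partners. If the slope $r$ has length $\ell>2\pi$
on the maximal cusp of a hyperbolic knot $K'$, then
$\vol(K')\le(1-(2\pi/\ell)^2)^{-3/2}\vol(K'(r))$ by \cite{FKP}. So
Theorem~\ref{t:converse} implies the following.

\begin{corollary}
Let $K$ be a hyperbolic knot and let $\varepsilon>0$. There are only finitely many
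non-integers $r$ at which $K$ has a hyperbolic partner $K'$ such that $r$ has length
at least $2\pi+\varepsilon$ on the maximal cusp of $K'$.
\end{corollary}

A positive answer to the next question would settle Question~\ref{q:main}
completely, and would show that the sets $\Z\cup F$ in Theorem~\ref{t:main} are best
possible without any qualification.

\begin{question}
Let $K'$ be a hyperbolic knot with a hyperbolic half-integral surgery $K'(r)$. Is
$\vol(K')$ bounded above in terms of $\vol(K'(r))$?
\end{question}

Theorem~\ref{t:main} gives partners at each slope in $\Z\cup F$, but it does not
exclude partners at other slopes.

\begin{question}
Given a finite set $F\subset\Q$, is there a hyperbolic knot whose set of
non-characterizing slopes is exactly $\Z\cup F$?
\end{question}

\end{document}
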